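\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An avoided Gardner transition for tethered spheres in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard disks in a narrow channel show an avoided Gardner transition: the
correlation length grows large, while one-dimensionality forbids a true
transition.  We prove that large Gardner fluctuations without a transition also
occur in two and three dimensions.  Each sphere is tethered within a distance
$b$ of an arbitrary packing whose gaps are at least $\gamma$.  For hard or soft
spheres in any dimension $d$, we find a spectral gap independent of the system
size whenever $b^{d+1}\le c_0\gamma^d$.  The susceptibility $\chi_{AB}$ is then
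finite, and the plateaus of $\Delta$ and $\Delta_{AB}$ coincide.  For hard
spheres in $d=2,3$ near a jammed packing that meets a condition on its soft
modes, $\chi_{AB}$ and the correlation length, averaged over the tether centers,
nevertheless grow at least as powers of $b/\gamma$ and become arbitrarily large.
The case of untethered glasses remains open.
\end{abstract}
\maketitle

In infinitely many dimensions, a hard-sphere glass that is compressed toward
jamming undergoes a Gardner transition, beyond which its basin is divided into a
hierarchy of sub-basins \cite{CKPUZ}.  Simulations look for this transition by
following two copies of one glass \cite{Berthier16}.  The distance $\Delta_{AB}$
between the copies should separate from the mean-squared displacement $\Delta$
of a single copy, and the susceptibility $\chi_{AB}$ and a correlation length
should diverge.  Whether this happens in physical dimensions is unsettled
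\cite{Perspective}.

Hicks, Wheatley, Godfrey and Moore \cite{Hicks} found such signatures for disks
in a narrow channel, where no transition is possible.  They traced the splitting
of $\Delta$ and $\Delta_{AB}$ to local defects, as Scalliet et al.\
\cite{Scalliet} did for soft spheres.  They also computed a correlation length
that peaks at about 15 diameters, and conjectured that the transition is avoided
in two and three dimensions too.  Godfrey and Moore \cite{GM20} later gave
numerical evidence that the peak can be made arbitrarily high by adjusting the
channel width, and attributed the length to a soft elastic mode.  Beyond the
channel, simulations have found a large but finite length for hard disks
\cite{Liao}, and scaling behavior interpreted as critical for hard spheres
\cite{Li}.  The rigorous results on relaxation of hard spheres known to us
require a low density \cite{HPP,KVZ} or a small number of spheres \cite{CFKR}.

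In this paper we prove both halves of the channel scenario for a caged glass in
$d=2$ and $3$: there is no transition, and yet the Gardner fluctuations become
arbitrarily large.  The first half is automatic in a channel, but here it is the
main difficulty.  The proofs are given in full in the Supplemental Material.

A glass in finite dimensions is only metastable, so some constraint is needed to
define its Gibbs measure.  We tether the spheres to a reference packing, in the
spirit of Refs.~\cite{FL,Speedy,FP}.  There are $N$ spheres in a rectangular
periodic box, whose shape is fixed as $N\to\infty$.  The unit of length is such
that the contact distances obey $1\le\sigma_{ij}\le\sigma_{\max}$.  The reference
positions $r_i$ are arbitrary, apart from the condition
\begin{equation}
  |r_i-r_j|\ge\sigma_{ij}+\gamma .
\end{equation}
For instance, one may take any jammed packing and reduce its diameters by
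$\gamma$; free-volume theory then identifies $1/\gamma$ with the scale of the
pressure $p$.  Sphere $i$ lies at $x_i=r_i+u_i$, with $|u_i|\le b$.  The Gibbs
measure $\mu$ has weight $e^{-U}$, where
\begin{equation}
  U=\sum_i\frac{|u_i-\eta_i|^2}{2\ell^2}
   +\sum_{i<j}w_{ij}\bigl(|x_i-x_j|-\sigma_{ij}\bigr).
\end{equation}
The tether length satisfies $\ell\le b/2$, and the tether centers may be offset
by any $\eta_i$ with $|\eta_i|\le\ell$.  Each $w_{ij}$ is a convex,
nonincreasing function that vanishes for positive arguments.  This includes
harmonic and Hertzian spheres at any temperature, and hard spheres as a limit.
Our control parameter is the scaled pressure
\begin{equation}
  P=b/\gamma\ge1 .
\end{equation}
When $P$ is large, the tethers are much longer than the gaps.

For independent copies A and B, let $\hat\Delta=N^{-1}\sum_i|u_i^A-u_i^B|^2$.
With the normalization of Ref.~\cite{Berthier16},
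\begin{equation}
  \Delta_{AB}=\av{\hat\Delta},\qquad
  \chi_{AB}=N\var(\hat\Delta)/\Delta_{AB}^2 .
\end{equation}
We write $\Delta(t)=N^{-1}\sum_i\av{|u_i(t)-u_i(0)|^2}$ for the mean-squared
displacement in equilibrium.  The dynamics is Brownian, with unit diffusion
constant and reflection at the hard constraints.  In a Gardner phase,
$\chi_{AB}$ diverges with $N$, and $\Delta(t)$ stays below $\Delta_{AB}$ when
$N\to\infty$ is taken before $t\to\infty$.  Our first result excludes both.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $d\ge2$.  There are constants $c_0>0$ and $C$, depending only on $d$
and $\sigma_{\max}$, with the following property.  If the sides of the box exceed
$CP$ and}
\begin{equation}
  bP^d\le c_0 ,
  \label{window}
\end{equation}
\emph{then every smooth function $F$ of the positions obeys}
\begin{equation}
  \var F\le2\ell^2\av{|\nabla F|^2}.
  \label{poincare}
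\end{equation}
\emph{In particular, uniformly in $N$ and in the reference packing,}
\begin{gather}
  \chi_{AB}\le16\ell^2/\Delta_{AB}\le CP^2,
  \label{chiupper}\\
  0\le\Delta_{AB}-\Delta(t)\le\Delta_{AB}\,e^{-t/2\ell^2}.
  \label{nosplit}
\end{gather}

The distribution of $\hat\Delta$ therefore collapses to a single peak as
$N\to\infty$: the state is replica symmetric.  This is not a consequence of
convexity, since the set of hard-sphere configurations is not convex.  A contact
that carries a force $f$ can buckle, and it adds a negative stiffness of order
$f$ to transverse motion.  This is the prestress that limits the stability of
hard-sphere glasses in Refs.~\cite{BW,DLBW}.  For hard spheres $f$ has no
pointwise bound.  We control it by constructing, for each pair, a deformation
that opens that pair at a rate of order $\ell$, closes no other contact, and
involves only about $P^d$ spheres.  This limits the force to order $P^d/\ell$,
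which Eq.~(\ref{window}) makes smaller than the tether stiffness $1/\ell^2$.

At fixed $b$, Theorem 1 covers pressures up to order $b^{-(d+1)/d}$, far above
the pressure $1/b$ at which collisions take over from the tethers.
Alternatively, any packing can be followed all the way to jamming, with
$b\propto\gamma^{d/(d+1)}$, without meeting a transition.  In $d=2$ this path has
$b^2\sim p^{-4/3}$, which is asymptotically larger than the cage size
$p^{-1.416}$ of the mean-field Gardner phase \cite{CKPUZ}.  The theorem also
bears on crystals with a small polydispersity $s$, where Gardner-like behavior
appears at $p\sim1/s$ \cite{Crystals,Perspective}.  If $b$ is any fixed multiple
of $s$, there is no transition below a pressure of order $s^{-(d+1)/d}$.

We next show that the signatures of a transition grow within this regime.
Consider hard spheres, and call the pairs with $|r_i-r_j|=\sigma_{ij}+\gamma$
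contacts.  Let $n_{ij}$ be the unit vector along $r_i-r_j$.  Suppose that the
contacts support balanced forces $\omega_{ij}\ge0$, normalized so that
\begin{equation}
  \sum_j\omega_{ij}n_{ij}=0,\qquad \sum_{i<j}\omega_{ij}=N .
  \label{balance}
\end{equation}
Define $(Au)_{ij}=\omega_{ij}\,n_{ij}\cdot(u_i-u_j)$, so that $A^TA$ is the
effective Hessian of Ref.~\cite{BW}.  Let $\nu_1^2\le\nu_2^2\le\cdots$ be its
eigenvalues.  We assume that, for some $c_1,q>0$ and some $k_0=o(N)$,
\begin{equation}
  \nu_k\ge c_1(k/N)^q\quad\text{for }k\ge k_0 .
  \label{modes}
\end{equation}
This says that the fraction of modes below a given frequency vanishes as some
power of that frequency.  We verify it, with $q=1/d$, for every stacking of
close-packed layers in $d=3$ and every triangulated disk packing with a bounded
ratio of radii.  The latter class includes amorphous packings of the kind
constructed in Ref.~\cite{Ideal}.  For isostatic packings with the rattlers
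removed, Eq.~(\ref{modes}) agrees with the spectra of Ref.~\cite{DLBW}, but there
it remains a hypothesis.

Let $\Gamma$ be the covariance matrix of $u$, and $|\Gamma_{ij}|$ the Frobenius
norm of its $d\times d$ blocks.  The Gardner correlation function of the
variables $\Delta^i=|u_i^A-u_i^B|^2$ is
\begin{equation}
  \cov(\Delta^i,\Delta^j)=4|\Gamma_{ij}|^2
   +2\cov(|\delta u_i|^2,|\delta u_j|^2),
  \label{gardner}
\end{equation}
where $\delta u=u-\av u$.  The first term is the usual spin-glass correlation.
We define the correlation length $\xi$ as the least distance $r\ge1$ such that
the pairs with $|r_i-r_j|\le r$ supply half of $\sum_{ij}|\Gamma_{ij}|$.

For the lower bounds we take the offsets $\eta_i$ from a bounded random field
that varies on the scale $P$; it is specified in Sec.~\ref{sec:corr} of the
Supplemental Material.  The quantities $\Delta_{AB}$, $\var(\hat\Delta)$ and
$|\Gamma_{ij}|$ are averaged over this field.  Theorem 1 holds for each of its
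realizations.

\medskip\noindent\textbf{Theorem 2.}
\emph{Consider hard spheres in $d=2$ or $3$ that satisfy Eqs.~(\ref{balance})
and (\ref{modes}).  Let $\ell=b/m$ with a fixed $m\ge24d\,3^d$, and suppose that
$bP^3\le c_0$.  For all sufficiently large $N$,}
\begin{gather}
  \Delta_{AB}\le C\ell^2P^{-1/(1+q)},
  \label{cage}\\
  \xi\ge c\,P^{1/[d(1+q)]},
  \label{xilower}\\
  c\,P^{(4-d)/(3+4q)}\le\chi_{AB}\le CP^2 .
  \label{chiboth}
\end{gather}
\emph{The positive constants $c$ and $C$ depend only on $d$, $\sigma_{\max}$,
$m$, $c_1$ and $q$.}
\medskip

Equation~(\ref{cage}) shows that the spheres are caged by one another, since
they explore a vanishing part of the range that the tethers allow.  For $q=1/d$,
the susceptibility grows at least as $P^{2/5}$ for disks and $P^{3/13}$ for
spheres.

The growth occurs along a single compression.  Fix a small $b$, draw the tethers
for the final value $P=(c_0/b)^{1/3}$, and inflate the spheres from $P=1$ to that
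value.  By Theorem 1, $\chi_{AB}$ starts at order unity and the state is replica
symmetric at every stage.  By Theorem 2, the final $\chi_{AB}$ and $\xi$ exceed
any prescribed numbers if $b$ is small enough.  Our lower bounds come from
collective elastic motion.  They give rigorous support to the view of
Refs.~\cite{GM20,IBB} that soft modes suffice to produce large correlations near
jamming.

In conclusion, caged hard disks and spheres can have an arbitrarily large Gardner
susceptibility and correlation length while remaining replica symmetric.  This
carries the central observation of Ref.~\cite{Hicks} from one
quasi-one-dimensional model to physical dimensions, and replaces numerical
evidence by proof.  It does not establish the full conjecture of that paper.  We
have not excluded a transition outside the range (\ref{window}), and in
particular not for an untethered glass.  We also make no claim that the exponents
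are optimal.

\clearpage
\begin{center}\textbf{\large Supplemental Material}\end{center}

Sections~\ref{sec:forces} and \ref{sec:gap} prove Theorem 1, and
Secs.~\ref{sec:corr} and \ref{sec:susc} prove Theorem 2.
Section~\ref{sec:examples} verifies the hypotheses of Theorem 2 for the packings
named in the main text.

For a pair $e=(ij)$ and any field $V$ we write $V_e=V_i-V_j$.  Put
$\rho=\sigma_{\max}+1$, and call $e$ a \emph{near pair} if $|r_e|\le\rho$.  We
take $c_0\le1/36$, so that Eq.~(\ref{window}) gives $b\le1/36$ and
$36b^2\le\gamma$.  Then only near pairs can overlap, and $|x_e|\ge1/2$ always.  A
ball of radius $r$ contains at most $(2r+1)^d$ reference points, so each sphere
belongs to at most $z=(2\rho+1)^d$ near pairs.  We use repeatedly that, for
$n=x/|x|$,
\begin{equation}
  n\cdot\delta\le|x+\delta|-|x|\le n\cdot\delta+\frac{|\delta|^2}{2|x|}.
  \label{elem}
\end{equation}
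The constants $c$ and $C$ may change from line to line.

\section{Contact forces}
\label{sec:forces}

We first regularize the problem at fixed $N$.  We take the $w_e$ to be smooth and
finite, and replace the constraints $|u_i|\le b$ by the smooth convex domain
\begin{equation}
  Q_k=\Bigl\{u:\ \sum_i|u_i|^{2k}<b^{2k}\Bigr\},
\end{equation}
with $k$ a large integer.  These domains increase to the product of the open
balls.  Every admissible $w_e$, including the hard core, is almost everywhere a
limit of smooth admissible ones.  By dominated convergence, it is enough to prove
Eq.~(\ref{poincare}) in the regularized problem.  The force on pair $e$ is
$f_e=-w_e'(|x_e|-\sigma_e)\ge0$, and it vanishes unless $|x_e|\le\sigma_e$.

\medskip\noindent\textbf{Lemma.}
\emph{There is a number $S\le CP^d$ such that, for $k$ large enough, every near
pair $e_0$ and every smooth $F\ge0$ satisfy}
\begin{equation}
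  \ell\av{f_{e_0}F}\le(d+1)S\av F+\tfrac32b\sqrt S\,\av{|\nabla F|}.
  \label{trace}
\end{equation}

The use of a transversal vector field is the standard route to a trace
inequality.  What matters here is a field whose size does not grow with $N$.
Place the origin at the midpoint of the two reference points of $e_0$.  With
$\tau=\gamma/4\rho$ and $\kappa=\gamma/6\rho b$, set
\begin{gather}
  a_i=(\ell-\tau|r_i|)_+\,r_i/|r_i|,\qquad \psi_i=e^{-\kappa|r_i|},\\
  W_i(u)=\psi_i\,(a_i-u_i),
\end{gather}
where $a_i=0$ if $r_i=0$.  The field $W$ contracts the configuration toward one
in which the spheres have been pushed radially away from $e_0$.  The support of
$a$ has radius at most $2\rho P$, so it fits in the box.  We have
$\sum_i\psi_i\le S$ for some $S\le C\kappa^{-d}\le CP^d$.  Since
$|a_i-u_i|\le3b/2$, it follows that $|W|\le\frac32b\sqrt S$.

The map $r\mapsto a(r)+\tau r=\max(\ell,\tau|r|)\,r/|r|$ is the gradient of a
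convex function, and is therefore monotone.  Hence
$a_e\cdot r_e\ge-\tau|r_e|^2$.  For near pairs this gives
\begin{equation}
  |r_e+a_e|\ge|r_e|-\gamma/4+2\ell\,\mathbf 1_{e=e_0},
\end{equation}
where the last term arises because the two members of $e_0$ are pushed directly
apart.

Now let $e=(ij)$ be a pair with $|x_e|\le\sigma_e$.  Put $n=x_e/|x_e|$ and
$\delta=a_e-u_e$, so that $x_e+\delta=r_e+a_e$ and $|\delta|\le3b$.  By
Eq.~(\ref{elem}),
\begin{equation}
  n\cdot\delta\ge|r_e+a_e|-\sigma_e-9b^2
  \ge\gamma/2+2\ell\,\mathbf 1_{e=e_0}.
\end{equation}
Write $W_e=\psi_i\delta+(\psi_i-\psi_j)(a_j-u_j)$.  Because
$|\psi_i-\psi_j|\le2\kappa\rho\psi_i$, the second term has magnitude at most
$3\kappa\rho b\psi_i=\gamma\psi_i/2$.  Also $\psi_i\ge1/2$ for the members of
$e_0$.  Thus
\begin{equation}
  n\cdot W_e\ge\ell\,\mathbf 1_{e=e_0}\quad\text{whenever }f_e\ne0 .
  \label{opens}
\end{equation}

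The field also points inward on $\partial Q_k$.  Up to a positive factor, its
outward component is at most $\sum_i\psi_i|u_i|^{2k-1}(\ell-|u_i|)$.  Each
positive term is at most $(b/2)^{2k}$.  For large $k$, some $|u_i|$ is at least
$3b/4$, and its term is at most $-(\min_j\psi_j)(3b/4)^{2k-1}b/4$.  The sum is
therefore negative once $k$ is large enough.

The divergence theorem, applied to $FWe^{-U}$, now yields
\begin{equation}
  \av{F(\nabla\cdot W-W\cdot\nabla U)}\le\av{|W||\nabla F|}.
\end{equation}
Here $\nabla\cdot W=-d\sum_i\psi_i\ge-dS$.  By Eq.~(\ref{opens}), the pair
potentials contribute at least $\ell f_{e_0}$ to $-W\cdot\nabla U$.  The tethers
contribute at least $-S$, because
\[
  (u_i-\eta_i)\cdot(a_i-u_i)\le\tfrac14|a_i-\eta_i|^2\le\ell^2 .
\]
This proves the Lemma.

\section{Spectral gap}
\label{sec:gap}

Let $\mathcal L=\nabla^2-\nabla U\cdot\nabla$ on $Q_k$, with Neumann boundary
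conditions.  Let $\varphi$ be an eigenfunction of $-\mathcal L$ for its lowest
nonzero eigenvalue $\lambda$.  It is smooth up to the boundary.  Put
$V=\nabla\varphi$, $I=\av{|V|^2}$ and $J=\av{\|\nabla V\|^2}$, where the last
norm is the Frobenius norm.

We follow the method of Bakry and \'Emery \cite{BE}, in the form given by the
weighted Reilly formula \cite{KM}.  For a Neumann function, that formula writes
$\av{(\mathcal L\varphi)^2}$ as $J+\av{V\cdot(\operatorname{Hess}U)V}$ plus a
boundary term, which is nonnegative on a convex domain.  Here
$\av{(\mathcal L\varphi)^2}=\lambda I$.  The contribution of pair $e$ to the
Hessian form is
\begin{equation}
  w_e''\,(n\cdot V_e)^2-f_e\,|V_e^\perp|^2/|x_e|\ge-2f_e|V_e|^2,
\end{equation}
where $V_e^\perp$ is the part of $V_e$ perpendicular to $n=x_e/|x_e|$.  Hence
\begin{equation}
  \lambda I\ge J+I/\ell^2-2\sum_e\av{f_e|V_e|^2}.
  \label{reilly}
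\end{equation}

Apply the Lemma to each near pair, with $F=|V_e|^2$ and
$|\nabla F|\le2|V_e|\|\nabla V_e\|$.  We have $\sum_e|V_e|^2\le2z|V|^2$ and
$\sum_e\|\nabla V_e\|^2\le2z\|\nabla V\|^2$.  The Cauchy--Schwarz inequality then
gives
\begin{align}
  2\sum_e\av{f_e|V_e|^2}
  &\le\frac{4z(d+1)S}{\ell}\,I+\frac{12zb\sqrt S}{\ell}\sqrt{IJ}\nonumber\\
  &\le J+\bigl[4z(d+1)S\ell+36z^2b^2S\bigr]\frac I{\ell^2}.
\end{align}
The bracket is at most $CbP^d$, and we choose $c_0$ so that it is at most $1/2$.
Equation~(\ref{reilly}) then gives $\lambda\ge1/2\ell^2$, which is
Eq.~(\ref{poincare}).

We now remove the regularization and derive the consequences.  Linear functions
$F$ show that the eigenvalues of $\Gamma$ are at most $2\ell^2$.
Equation~(\ref{poincare}) also holds, with the same constant, for the product
measure of two copies.  Since $|\nabla\hat\Delta|^2=8\hat\Delta/N$, we obtain
$N\var(\hat\Delta)\le16\ell^2\Delta_{AB}$.

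To bound $\Delta_{AB}=2\Tr\Gamma/N$ from below, let $s_0=\min(\gamma/2,\ell)$.
If all $|u_i|\le s_0$, there are no overlaps and $U\le2N$.  The partition
function is therefore at least $(cs_0^d)^N$.  As $U\ge0$, the entropy of $\mu$ is
at least $N\ln(cs_0^d)$.  It is at most the Gaussian value
$\frac12dN\ln(2\pi e\Tr\Gamma/dN)$.  Thus $\Delta_{AB}\ge cs_0^2$, which
completes Eq.~(\ref{chiupper}).

Finally,
\[
  \Delta_{AB}-\Delta(t)=\frac2N\av{\delta u(t)\cdot\delta u(0)} .
\]
The dynamics is reversible, with Dirichlet form $\av{|\nabla F|^2}$.  By the
spectral theorem and Eq.~(\ref{poincare}), the correlation on the right lies
between $0$ and $e^{-t/2\ell^2}\Tr\Gamma$.  This is Eq.~(\ref{nosplit}), and
Theorem 1 is proved.

\section{Spatial correlations}
\label{sec:corr}

From now on the spheres are hard, and $\Omega$ is the set of allowed $u$.  The
hypothesis $bP^3\le c_0$ implies Eq.~(\ref{window}) for $d\le3$.  We take $N$
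large enough that the box is much larger than $P$.

Divide the box into equal rectangular cells $\alpha$, with sides between $L$ and
$2L$, where $L=4\sqrt d\,\rho P$.  On each cell let $h$ be the product of $d$
tent functions, equal to $1$ at the center and $0$ on the boundary, and put
$h_i=h(r_i)$.  The spatial mean of $h^2$ is $3^{-d}$, so the grid can be placed
such that $\sum_ih_i^2\ge3^{-d}N$.  The random offsets are
\begin{equation}
  \eta_i=\ell\,\zeta_\alpha h_i\,\hat e\qquad(r_i\in\alpha),
\end{equation}
where $\hat e$ is a fixed unit vector and the $\zeta_\alpha$ are independent and
uniform on $[-1,1]$.  An overbar denotes their average.

We first show that the spheres can follow these offsets at little cost.  The
field $y=m\eta$ has $|y_i|\le b$.  For near pairs it has
$|y_e|\le2\sqrt d\,b\rho/L=\gamma/2$.  If $u\in\Omega$ and $n=x_e/|x_e|$, then
Eq.~(\ref{elem}) with $\delta=y_e-u_e$ gives
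\begin{equation}
  n\cdot(r_e+y_e)\ge|r_e+y_e|-8b^2\ge\sigma_e .
\end{equation}
Also $n\cdot x_e\ge\sigma_e$, so the whole segment from $u$ to $y$ lies in
$\Omega$.  In particular, $u\mapsto(1-1/m)u+\eta$ maps $\Omega$ into itself.
Changing variables in $Z(\eta)=\int_\Omega e^{-|u-\eta|^2/2\ell^2}du$, we find
\begin{equation}
  Z(\eta)\ge(1-1/m)^{dN}Z(0).
  \label{follow}
\end{equation}

Let $M_\alpha=\sum_{i\in\alpha}h_i\,\hat e\cdot u_i$.  Its cumulant generating
function at $\eta=0$ is
\begin{equation}
  \Psi(\zeta)=\ln\bigl\langle e^{\sum_\alpha\zeta_\alpha M_\alpha/\ell}
  \bigr\rangle_{0}
  =\frac{|\eta|^2}{2\ell^2}+\ln\frac{Z(\eta)}{Z(0)} .
\end{equation}
By Eq.~(\ref{follow}) and our choice of $m$,
\begin{equation}
  \overline\Psi\ge N\Bigl(\frac{3^{-d}}6-\frac{2d}m\Bigr)\ge\frac{3^{-d}N}{12}.
\end{equation}
On the other hand, $\Psi$ is convex and $\Psi(0)=0$, so
$\Psi\le\sum_\alpha\zeta_\alpha\partial_\alpha\Psi$.  An integration by parts in
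$\zeta_\alpha$ gives
\begin{equation}
  \overline{\zeta_\alpha\partial_\alpha\Psi}
  =\overline{\tfrac12(1-\zeta_\alpha^2)\,\partial_\alpha^2\Psi}
  \le\frac{\overline{\var M_\alpha}}{2\ell^2},
\end{equation}
where the variance is taken in the state with offsets $\eta$.  Since
$\var M_\alpha\le\sum_{i,j\in\alpha}|\Gamma_{ij}|$, we conclude that
\begin{equation}
  \sum_\alpha\sum_{i,j\in\alpha}\overline{|\Gamma_{ij}|}\ge cN\ell^2 .
  \label{blocks}
\end{equation}

This sum has at most $CP^dN$ terms, so the Cauchy--Schwarz inequality gives
\begin{equation}
  T\equiv N^{-1}\overline{\Tr\Gamma^2}\ge c\,\ell^4P^{-d}.
  \label{Tlower}
\end{equation}
We also have $|\Gamma_{ij}|\le\frac12(\Tr\Gamma_{ii}+\Tr\Gamma_{jj})$.  The pairs
within a distance $r\ge1$ therefore contribute at most $Cr^dN\Delta_{AB}$ to
$\sum_{ij}\overline{|\Gamma_{ij}|}$.  Comparison with Eq.~(\ref{blocks}) shows
that
\begin{equation}
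  \xi^d\ge c\,\ell^2/\Delta_{AB}.
  \label{xiDelta}
\end{equation}

\section{Cage size and susceptibility}
\label{sec:susc}

It remains to bound $\Delta_{AB}$ from above.  We fix $\eta$ and compare $\mu$
with a log-concave measure.  Put $\gamma_e=|r_e|-\sigma_e\ge\gamma$ and
$n_e=r_e/|r_e|$.  Let $\Omega'$ be the convex set on which all $|u_i|\le b$ and,
for every near pair,
\begin{equation}
  X_e\equiv\gamma_e+2b^2+n_e\cdot u_e\ge0 .
\end{equation}
Let $\mu'$ be the measure on $\Omega'$ with weight $e^{-|u-\eta|^2/2\ell^2}$, and
let $\Gamma'$ be its covariance.

With $\theta=2b^2/\gamma$, the two halves of Eq.~(\ref{elem}) give
$(1-\theta)\Omega'\subset\Omega\subset\Omega'$.  By convexity,
$|(1-\theta)u-\eta|^2\le|u-\eta|^2+\theta N\ell^2$.  Hence
$\mu'(\Omega)\ge(1-\theta)^{dN}e^{-\theta N/2}$.  Since $\mu$ is $\mu'$
conditioned on $\Omega$, their relative entropy is
$H=-\ln\mu'(\Omega)\le CNb^2/\gamma$.

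For a Gaussian of variance $\ell^2$ restricted to a convex set, Talagrand's
inequality \cite{Talagrand,CE} bounds the squared Wasserstein distance to any
other measure by $2\ell^2H$.  There is thus a coupling of $u\sim\mu$ and
$u'\sim\mu'$ with
\begin{equation}
  \av{|u-u'|^2}\le CNb^4/\gamma\le CN\gamma^2 .
  \label{coupling}
\end{equation}
The last step uses $bP^3\le c_0$.

Under $\mu'$, each $X_e$ is nonnegative and has a log-concave density.  The
standard deviation of such a variable does not exceed its mean \cite{BMP}.  By
Eq.~(\ref{balance}), the sum over contacts $\sum_e\omega_eX_e$ equals
$N(\gamma+2b^2)\le2\gamma N$ in every configuration.  A positive matrix $K$ obeys
$\Tr\sqrt K\le\sum_e\sqrt{K_{ee}}$.  Taking $K=A\Gamma'A^T$, we obtain
\begin{equation}
  \Tr\sqrt{A\Gamma'A^T}\le\sum_e\omega_e\sqrt{\var' X_e}\le2\gamma N .
\end{equation}
The $k$th largest singular value of $B=A\sqrt{\Gamma'}$ is therefore at most
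$2\gamma N/k$.

For $k\ge k_0$, let $\Pi_k$ project onto the $k$ lowest modes of $A^TA$.  Then
$1-\Pi_k=GA$ for a matrix $G$ of operator norm $1/\nu_{k+1}$, and
\begin{equation}
  \sqrt{\Gamma'}=\Pi_k\sqrt{\Gamma'}+GB .
\end{equation}
The first term has rank at most $k$.  By Weyl's inequality, singular value number
$2k+1$ of $\sqrt{\Gamma'}$ is at most $2\gamma N/k\nu_{k+1}$.  With
Eq.~(\ref{modes}), the eigenvalues $g_1\ge g_2\ge\cdots$ of $\Gamma'$ satisfy
\begin{equation}
  g_j\le C\gamma^2(N/j)^{2+2q}\qquad(j\ge3k_0).
  \label{eigs}
\end{equation}

Fix $0<\epsilon\le1$, and let $\Pi$ project out the $\lceil\epsilon N\rceil$
leading eigenvectors of $\Gamma'$.  For large $N$, summing Eq.~(\ref{eigs}) and
using Eq.~(\ref{coupling}) gives
\begin{equation}
  \Tr\Pi\Gamma\le2\Tr\Pi\Gamma'+2\av{|u-u'|^2}
  \le CN\gamma^2\epsilon^{-1-2q}.
\end{equation}
The complementary projection has rank at most $2\epsilon N$.  Thus
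$\Tr(1-\Pi)\Gamma$ is at most $(2\epsilon N\Tr\Gamma^2)^{1/2}$.  By Theorem 1 it
is also at most $4\epsilon N\ell^2$.  Averaging over $\zeta$, with Jensen's
inequality for the square root, we arrive at
\begin{equation}
  \Delta_{AB}\le C\Bigl[\gamma^2\epsilon^{-1-2q}
  +\min\bigl(\sqrt{\epsilon T},\,\epsilon\ell^2\bigr)\Bigr].
  \label{master}
\end{equation}

Recall that $\gamma=m\ell/P$.  The choice $\epsilon=P^{-1/(1+q)}$ gives
Eq.~(\ref{cage}), and Eq.~(\ref{xiDelta}) then gives Eq.~(\ref{xilower}).

For the susceptibility, write
\[
  \Delta^i=|\delta u_i^A|^2+|\delta u_i^B|^2-2\,\delta u_i^A\cdot\delta u_i^B .
\]
The copies are independent and $\delta u$ has zero mean, so the cross terms are
uncorrelated with the squares.  This gives Eq.~(\ref{gardner}).  Summed over $i$
and $j$, the second term of that equation is a variance, and so is nonnegative.
Hence $\chi_{AB}\ge4T/\Delta_{AB}^2$.  By Eq.~(\ref{Tlower}),
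$\sqrt T\ge c\gamma^2P^{(4-d)/2}$, and Eq.~(\ref{master}) becomes
\begin{equation}
  \chi_{AB}^{-1/2}\le C\bigl[P^{-(4-d)/2}\epsilon^{-1-2q}+\sqrt\epsilon\,\bigr].
\end{equation}
The two terms are equal for $\epsilon=P^{-(4-d)/(3+4q)}$, which gives the lower
bound in Eq.~(\ref{chiboth}).  The upper bound follows on averaging over $\zeta$
the inequalities $N\var(\hat\Delta)\le16\ell^2\Delta_{AB}$ and
$\Delta_{AB}\ge cs_0^2$ of Sec.~\ref{sec:gap}.  Theorem 2 is proved.

\section{Examples of reference packings}
\label{sec:examples}

In a stacking of close-packed layers, the twelve contact directions of each
sphere sum to zero, so equal forces satisfy Eq.~(\ref{balance}).  In a
triangulated disk packing, take $\omega_e$ proportional to the distance between
the incenters of the two triangles that share $e$.  The segment joining them is
perpendicular to $e$, and these segments form a closed polygon around each disk.
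This gives force balance.  If the ratio of radii is bounded, the $\omega_e$ are
bounded above and below, and the angles of the triangles are bounded below.

In both cases the contacts divide space into infinitesimally rigid cells:
triangles in $d=2$, and regular tetrahedra and octahedra in $d=3$.  Cut each
octahedron into four tetrahedra, and interpolate $u$ linearly on every simplex to
obtain a periodic field $\tilde u$.  In each cell, the symmetric part of
$\nabla\tilde u$ is bounded by a constant times the extensions $n_e\cdot u_e$ of
its edges.  For periodic fields, Korn's inequality states that
$\int\|\nabla\tilde u\|^2$ is at most twice the corresponding integral of the
symmetric part.  Therefore
\begin{equation}
  |Au|^2\ge c\int\|\nabla\tilde u\|^2 .
\end{equation}
Now divide the box into blocks with sides of order $r$.  If $\tilde u$ has zero
mean on each block, the right-hand side is at least $c|u|^2/r^2$.  This imposes
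at most $CN/r^d$ linear conditions on $u$.  The min--max principle then gives
$\nu_k\ge c(k/N)^{1/d}$ for all $k$ above a constant, which is Eq.~(\ref{modes})
with $q=1/d$.

\end{document}
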